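\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\op}[1]{\mathbf{#1}}
\newcommand{\C}{\op C}
\newcommand{\G}{\op G}
\newcommand{\HH}{\op H}
\newcommand{\T}{\op T}
\newcommand{\J}{\op J}
\newcommand{\U}{\op U}
\newcommand{\I}{\op I}
\newcommand{\LL}{\mathcal L}
\newcommand{\af}{\mathcal S_\varphi}
\newcommand{\range}{\mathcal R}
\newcommand{\spc}{\mathrm{SPC}}
\newcommand{\sa}{s_\alpha}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\newcommand{\tr}[1]{\operatorname{tr}\left[#1\right]}

\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{xmpl}{Example}
\numberwithin{equation}{section}

\title[Exact posterior contraction under link conditions]{The exact order of posterior contraction under link conditions}
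\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear inverse problems with a Gaussian prior whose covariance is tied to the forward operator only by a link condition. For every data generating element, every noise level and every scaling of the prior we determine, up to constants, the largest squared posterior contraction which such a condition permits. No operator concavity is assumed. As a consequence we characterize the source conditions for which Math\'e's bound is valid, both for the plain link condition and for its liftings of any order. In particular, non-commuting operators can force the posterior to saturate earlier than commuting ones. We locate the saturation point, and we exhibit the effect for deconvolution under heteroscedastic noise.
\end{abstract}
\maketitle

\section{Setting and statement of the problem}\label{sec:setup}

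Suppose that we observe $y^\delta=\op Kx+\delta\xi$, where $\op K\colon X\to Y$ acts between real, separable, infinite-dimensional Hilbert spaces and $\xi$ is centered Gaussian noise with covariance $\op\Sigma$. With $\T:=\op\Sigma^{-1/2}\op K$, assumed to be bounded, this is the white noise model
\begin{equation}\label{eq:model}
z^\delta=\T x+\delta\op\Sigma^{-1/2}\xi .
\end{equation}
The prior is $\mathcal N(0,\frac{\delta^2}{\alpha}\C)$, where $\alpha>0$ and $\C$ is injective and of trace class. Put $\op B:=\T\C^{1/2}$ and $\HH:=\op B^*\op B$. The posterior is Gaussian, with mean and covariance
\[
x^\delta_\alpha=\C^{1/2}(\alpha\I+\HH)^{-1}\op B^*z^\delta,\qquad
C^\delta_\alpha=\delta^2\C^{1/2}(\alpha\I+\HH)^{-1}\C^{1/2},
\]
see \cite{AM18,M19}. Let the data be generated by $x\in X$, and let $\tilde x$ be drawn from the posterior. The \emph{squared posterior contraction} is
\[
\spc_{\T,x}(\alpha,\delta):=\mathbb E\norm{\tilde x-x}^2,
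\]
with expectation over both the data and the draw. The bias of the posterior mean is $b_{\T,x}(\alpha):=\norm{\op R_\alpha x}$, where $\op R_\alpha:=\I-\C^{1/2}(\alpha\I+\HH)^{-1}\op B^*\T$. This bounded operator satisfies
\begin{equation}\label{eq:R}
\op R_\alpha\C^{1/2}=\C^{1/2}\sa(\HH),\qquad \sa(\lambda):=\frac{\alpha}{\alpha+\lambda}.
\end{equation}
The $\spc$ is the sum of the squared bias, the variance of $x^\delta_\alpha$, and the posterior spread $\tr{C^\delta_\alpha}$. Since $\HH(\alpha\I+\HH)^{-2}\le(\alpha\I+\HH)^{-1}$, the variance is at most the spread, and
\begin{equation}\label{eq:decomp}
b_{\T,x}^2(\alpha)+\tr{C^\delta_\alpha}\le\spc_{\T,x}(\alpha,\delta)\le b_{\T,x}^2(\alpha)+2\tr{C^\delta_\alpha}.
\end{equation}

For commuting $\C$ and $\HH$ these terms are well understood \cite{KVZ11,KVZ13,AM18}. Math\'e \cite{M19} replaced commutativity by the link condition $\norm{\T v}\asymp\norm{\psi(\C)v}$. Let $\Theta(t):=\sqrt t\,\psi(t)$, and let $f_0^2$ be the inverse function of $\Theta^2$. For $x=\varphi(\C)v$ with $\norm v\le1$, his main result \cite[Thm.~3]{M19} is a bound of the form\footnote{We state the bound as it results from Propositions 3--6 of \cite{M19}. Numbers refer to the arXiv version.}
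\begin{equation}\label{eq:mathe}
\spc_{\T,x}(\alpha,\delta)\le A\Big(\varphi^2\big(f_0^2(\alpha)\big)+\delta^2\tr{(\alpha\I+\HH)^{-1}f_0^2(\HH)}\Big),\quad\alpha,\delta>0 .
\end{equation}
As in the commuting case, $\varphi$ may not decay faster than $\Theta^2$. There are three further hypotheses. Both $f_0^2$ and a second function, derived from $\varphi$, must be operator concave. The function $\varphi$ must belong to one of three classes, which are not exhaustive. Finally, if $\varphi$ decays faster than $\Theta$, then the link must be lifted to some order $u>1$, in the sense of Definition~\ref{def:link} below.

The admissible range of smoothness is an old issue. For power type links and deterministic noise, Natterer \cite{N84} obtained optimal rates up to the smoothness which corresponds to $\varphi(t)=t\psi(t)$. General index functions were treated by operator monotonicity in \cite{NPT05,MT06}, and lifted links are also used in \cite{RM23}. For Gaussian priors and power type links, Agapiou, Larsson and Stuart \cite{ALS13} proved contraction rates for $x\in\range(\C^{1/2})$, under additional mapping assumptions and with an arbitrarily small loss in the exponent. Their rates also stop improving at $t\psi(t)$, hence before the commuting saturation point $t\psi^2(t)$, and they leave open whether this can be improved. Further results without commutativity, for series priors, mixtures and truncated priors, are given in \cite{GVY20,AM22}. We are not aware of a result which determines how much a link condition can give.

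This is our aim. In Theorem~\ref{thm:main} we find the order of the supremum of $\spc_{\T,x}(\alpha,\delta)$ over all operators $\T$ with a link of given order $u\ge1$. The formula holds for all $\C$, $\psi$, $x$, $\alpha$ and $\delta$. It shows that \eqref{eq:mathe} is valid for all these operators \emph{if and only if} the quotients
\[
\frac{\varphi(t)}{\Theta^2(t)}\qquad\text{and}\qquad\frac{\varphi(t)}{\sqrt t\,\Theta^u(t)}
\]
are non-increasing up to a constant, in the sense of Definition~\ref{def:adm}. Thus operator concavity and the case distinction can be dropped. Lifting is not needed up to smoothness $t\psi(t)$, and beyond it the plain link condition is insufficient.

Section~\ref{sec:link} provides the tools. The bias is treated in Section~\ref{sec:bias} and the spread in Section~\ref{sec:spread}. Section~\ref{sec:spc} contains the main theorem and examples, and Section~\ref{sec:conclusion} a short discussion.

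\section{Linked operators and their scales}\label{sec:link}

Let $c_1\ge c_2\ge\dots>0$ be the eigenvalues of $\C$, with orthonormal eigenbasis $(e_j)$, and write $x_j:=\scalar x{e_j}$. For numbers in $[0,\infty]$, or for non-negative operators, $a\sim_Lb$ means $L^{-1}b\le a\le Lb$. Since the $\spc$ depends on $\T$ only through $\T^*\T$, we may take $Y=X$.

\subsection{Links of given order}
An \emph{index function} is a continuous non-decreasing function $(0,\infty)\to(0,\infty)$ with limit zero at zero. We fix an index function $\psi$, take $\Theta$ and $f_0$ as above, and let
\[
\G:=\Theta^2(\C),\qquad\lambda_j:=\Theta^2(c_j),\qquad\Lambda_u(t):=\sqrt t\,\Theta^u(t).
\]
Then $f_0(\lambda_j)=\sqrt{c_j}$, the function $f_0$ is increasing, and
\begin{equation}\label{eq:f0}
\lambda\mapsto f_0(\lambda)/\sqrt\lambda=1/\psi\big(f_0^2(\lambda)\big)\quad\text{is non-increasing.}
\end{equation}

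\begin{Def}[link of order $u$]\label{def:link}
Fix $\kappa>1$. For $u\ge1$ let $\LL_u$ be the set of bounded operators $\T$ for which $\HH=\C^{1/2}\T^*\T\C^{1/2}$ satisfies $\HH^u\sim_{\kappa^{2u}}\G^u$.
\end{Def}

As $\range(\C^{1/2})$ is dense, $\T\in\LL_1$ means that $\norm{\T v}\sim_\kappa\norm{\psi(\C)v}$ for all $v\in X$. This is Assumption~1 of \cite{M19} without its concavity requirement, and it makes $\T$ compact and injective. For $u>1$ we have the lifting condition, Assumption~3 of \cite{M19}. The Loewner--Heinz inequality states that $0\le\op P\le\op Q$ implies $\op P^\theta\le\op Q^\theta$ for $0<\theta\le1$, see \cite[Prop.~8.21]{EHN}. Hence $\LL_u\subset\LL_1$. Each class contains the commuting operator $\psi(\C)$.

\subsection{Interpolation without operator concavity}
Let
\[
d(\lambda,\mu):=\min\{\lambda/\mu,\mu/\lambda\}^{u/2},\quad\lambda,\mu>0,
\]
and note that $d(\lambda,\nu)\ge d(\lambda,\mu)\,d(\mu,\nu)$.

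\begin{Def}[moderate function]
A function $h\colon(0,\infty)\to(0,\infty)$ is \emph{$u$-moderate} if $h(\lambda)\ge d(\lambda,\mu)h(\mu)$ for all $\lambda,\mu>0$. Equivalently, $\lambda^{u/2}h(\lambda)$ is non-decreasing and $\lambda^{-u/2}h(\lambda)$ is non-increasing.
\end{Def}

By \eqref{eq:f0} the function $f_0$ is $1$-moderate, whatever $\psi$ is. The next lemma is a form of Peetre's theorem that quasi-concave functions are interpolation functions up to constants \cite{P68}; see also \cite{MM15}. We include the proof. For unbounded $h$ the norms are defined by the spectral sums and may be infinite.

\begin{lem}\label{lem:interp}
If $\T\in\LL_u$ and $h$ is $u$-moderate, then $\norm{h(\HH)z}\sim_{2\kappa^u}\norm{h(\G)z}$ for all $z\in X$.
\end{lem}

\begin{proof}
Let $L:=\kappa^{2u}$, and for $\eta>0$ let $\op P:=\HH^u+\eta\I$ and $\op Q:=\G^u+\eta\I$. The relation $\sim_L$ is preserved under sums and inverses. Hence $(\op P+r\op P^{-1})^{-1}\sim_L(\op Q+r\op Q^{-1})^{-1}$ for $r>0$. Letting $\eta\to0$ we obtain
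\[
k_r(\HH)\sim_Lk_r(\G),\qquad k_r(\lambda):=\frac{\lambda^u}{\lambda^{2u}+r}.
\]
Letting $r\to0$, monotone convergence gives $\|\HH^{-u/2}z\|^2\sim_L\|\G^{-u/2}z\|^2$.

Define $g$ by $g(\lambda^{2u})=\lambda^uh^2(\lambda)$. Then $g(t)$ is non-decreasing and $g(t)/t$ is non-increasing, so that $g(t')\le(1+t'/t)g(t)$ for all $t,t'>0$. The least concave majorant $\tilde g$ therefore obeys $g\le\tilde g\le2g$. Like every non-negative concave function on $(0,\infty)$ it can be written as
\[
\tilde g(t)=A_0+A_1t+\int_{(0,\infty)}\min\{t,r\}\,d\nu(r),
\]
with $A_0,A_1\ge0$ and a positive measure $\nu$. Since $\frac12\min\{t,r\}\le\frac{tr}{t+r}\le\min\{t,r\}$, we find that
\[
h^2(\lambda)\sim_2A_0\lambda^{-u}+A_1\lambda^u+\int_{(0,\infty)}r\,k_r(\lambda)\,d\nu(r).
\]
We integrate this against the spectral measures of $\HH$ and of $\G$ at $z$, and compare term by term. The result is $\norm{h(\HH)z}^2\sim_{4L}\norm{h(\G)z}^2$.
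\end{proof}

\subsection{Reduction to the commuting case}
Up to constants, the bias for a linked operator is the commuting bias at a transformed element.

\begin{prop}\label{prop:reduce}
Let $\T\in\LL_u$, and let $(v_i)$ be an orthonormal eigenbasis of $\HH$ with eigenvalues $\mu_1\ge\mu_2\ge\cdots$. The mapping
\[
\J\colon\ \C^{1/2}z\mapsto\sum_i\sqrt{c_i}\,\scalar z{v_i}\,e_i
\]
extends to $X$ with $\norm{\J x}\sim_{2\kappa^2}\norm x$, and it has the following properties.
\begin{enumerate}
\item $b_{\T,x}(\alpha)\sim_{2\kappa^4}\norm{\sa(\G)\J x}$ for all $x\in X$ and $\alpha>0$.
\item Let $h$ be $u$-moderate and $w:=h/f_0$. Then $\norm{w(\G)\J x}\sim_{2\kappa^{2u}}\norm{w(\G)x}$ for $x\in\range(\C^{1/2})$, and for all $x\in X$ if $w(\G)$ is bounded.
\end{enumerate}
\end{prop}

\begin{proof}
From $\HH\sim_{\kappa^2}\G$ and the min-max principle we have $\mu_i\sim_{\kappa^2}\lambda_i$, and hence $h(\mu_i)\sim_{\kappa^u}h(\lambda_i)$. For $x=\C^{1/2}z$, Lemma~\ref{lem:interp} gives
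\[
\norm{w(\G)\J x}=\Big(\sum_ih^2(\lambda_i)\scalar z{v_i}^2\Big)^{1/2}\sim_{\kappa^u}\norm{h(\HH)z}\sim_{2\kappa^u}\norm{h(\G)z}=\norm{w(\G)x}.
\]
The case $u=1$, $h=f_0$ reads $\norm{\J x}\sim_{2\kappa^2}\norm x$. So $\J$ extends by density, and (2) follows. By \eqref{eq:R} we have $(\J\op R_\alpha x)_i=\sa(\mu_i)(\J x)_i$ on $\range(\C^{1/2})$, and by continuity on $X$. As $\sa(\mu_i)\sim_{\kappa^2}\sa(\lambda_i)$, this proves (1).
\end{proof}

Since $\sa\le1$ and $\sa\le\max\{1,\alpha/\alpha'\}s_{\alpha'}$, we conclude for all $\T\in\LL_1$ that
\begin{equation}\label{eq:mono}
b_{\T,x}(\alpha)\le4\kappa^6\norm x\quad\text{and}\quad b_{\T,x}(\alpha)\le4\kappa^8\max\{1,\alpha/\alpha'\}\,b_{\T,x}(\alpha').
\end{equation}

\subsection{Constructing linked operators}
For the lower bounds we rotate the eigenbasis of $\G$ by small angles. We abbreviate
\[
\varepsilon:=\tfrac12\min\{1,\log\kappa\},\qquad d_{ij}:=d(\lambda_i,\lambda_j),\qquad q_i=q_i(\alpha):=\sqrt{c_i}\,\sa(\lambda_i).
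\]
The support of $a\in X$ is the set of indices $j$ with $\scalar a{e_j}\ne0$.

\begin{lem}\label{lem:rot}
Let $I\subset\mathbb N$, and let $a_i$, $i\in I$, be non-zero vectors whose supports are disjoint from each other and from $I$. Suppose that
\begin{equation}\label{eq:ai}
\sum_jd_{ij}^{-2}\scalar{a_i}{e_j}^2\le1,\quad i\in I .
\end{equation}
Put $\hat a_i:=a_i/\norm{a_i}$ and $\theta_i:=\varepsilon\norm{a_i}\le1/2$. Define orthogonal operators $\U_\pm$ by
\[
\U_\pm e_i=\cos\theta_i\,e_i\mp\sin\theta_i\,\hat a_i,\qquad\U_\pm\hat a_i=\pm\sin\theta_i\,e_i+\cos\theta_i\,\hat a_i,\qquad i\in I,
\]
and as the identity on the orthogonal complement of these planes. Then there are $\T_\pm\in\LL_u$ such that
\begin{equation}\label{eq:rotbias}
b^2_{\T_\pm,x}(\alpha)\ge\frac1{4\kappa^8}\sum_{i=1}^\infty q_i^2\,(\U_\pm z)_i^2\qquad\text{for all }x=\C^{1/2}z,\ \alpha>0 .
\end{equation}
\end{lem}

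\begin{proof}
Let $\op Sz:=\sum_{i\in I}\scalar z{a_i}e_i$. Then $\U_\pm=\exp(\pm\varepsilon(\op S-\op S^*))$, as one checks in each plane. For either sign the vectors $a_i^\pm:=(\G/\lambda_i)^{\pm u/2}a_i$, $i\in I$, are orthogonal, and by \eqref{eq:ai} their norms are at most one. Moreover,
\[
\G^{u/2}\op Sz=\sum_{i\in I}\scalar{\G^{u/2}z}{a_i^-}e_i,\qquad\G^{u/2}\op S^*z=\sum_{i\in I}\scalar{\G^{u/2}z}{e_i}a_i^+ .
\]
Thus $\op S$ and $\op S^*$ are contractions for the norm $\|\G^{u/2}\cdot\|$. The exponential series gives $\|\G^{u/2}\U_\pm z\|\le e^{2\varepsilon}\|\G^{u/2}z\|\le\kappa\|\G^{u/2}z\|$. Since $\U_-=\U_+^{-1}$, the operators $\HH_\pm:=\U_\pm^*\G\U_\pm$ satisfy $\HH_\pm^u\sim_{\kappa^2}\G^u$.

The Loewner--Heinz inequality yields $\|\HH_\pm^{1/2}z\|\le\kappa\|\psi(\C)\C^{1/2}z\|$. Therefore $\C^{1/2}z\mapsto\HH_\pm^{1/2}z$ extends to a bounded operator $\T_\pm$. Its associated operator $\HH$ is $\HH_\pm$, so $\T_\pm\in\LL_u$. Proposition~\ref{prop:reduce}(1), with $v_i=\U_\pm^*e_i$, gives \eqref{eq:rotbias}.
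\end{proof}

\section{Determining the bias}\label{sec:bias}

For $\T=\psi(\C)$ the squared bias is $\sum_j\sa^2(\lambda_j)x_j^2$. We show that the worst case over $\LL_u$ has the same form, with different weights. Let
\begin{equation}\label{eq:F}
F_j(\alpha):=\max_{i\ge j}\ \sa(\lambda_i)\frac{\Lambda_u(c_i)}{\Lambda_u(c_j)},\qquad
\mathcal B_u(\alpha,x):=\Big(\sum_{j=1}^\infty F_j^2(\alpha)\,x_j^2\Big)^{1/2}.
\end{equation}
Clearly $\sa(\lambda_j)\le F_j(\alpha)\le1$. If $\Lambda_u/\Theta^2$ is non-decreasing, in particular if $u\ge2$, then $F_j(\alpha)=\sa(\lambda_j)$, because $\lambda\sa(\lambda)$ increases with $\lambda$.

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For all $\T\in\LL_u$, $x\in X$ and $\alpha>0$ we have
\[
b_{\T,x}(\alpha)\le4\kappa^{4+2u}\,\mathcal B_u(\alpha,x).
\]
\end{prop}

\begin{proof}
Let $h(\lambda):=\max_iq_i\,d(\lambda,\lambda_i)$. The maximum exists because $q_i\to0$, and $h$ is $u$-moderate. The sequence $q_i/\sqrt{\lambda_i}=\sa(\lambda_i)/\psi(c_i)$ is non-decreasing. Hence for $i<j$ we have $q_id_{ij}\le q_i(\lambda_j/\lambda_i)^{1/2}\le q_j$, and so
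\begin{equation}\label{eq:h}
h_j:=h(\lambda_j)=\max_{i\ge j}q_i(\lambda_i/\lambda_j)^{u/2}=\sqrt{c_j}\,F_j(\alpha).
\end{equation}
Thus $w=h/f_0$ satisfies $\sa(\lambda_j)\le w(\lambda_j)=F_j(\alpha)\le1$. By Proposition~\ref{prop:reduce},
\[
b_{\T,x}(\alpha)\le2\kappa^4\norm{w(\G)\J x}\le4\kappa^{4+2u}\norm{w(\G)x}.\qedhere
\]
\end{proof}

\subsection{Lower bound}
This bound is of the right order at every single element. In the proof each coordinate of $x$ is rotated towards an index at which the maximum in \eqref{eq:F} is attained. The construction is in the spirit of the Calder\'on property of Hilbert couples, see \cite{A03}, but we use no result from that theory.

\begin{prop}\label{prop:lower}
For all $x\in X$ and $\alpha>0$ we have
\[
\sup_{\T\in\LL_u}b_{\T,x}(\alpha)\ge\frac{\varepsilon}{4\kappa^4}\,\mathcal B_u(\alpha,x).
\]
\end{prop}

\begin{proof}
Both sides are continuous seminorms in $x$, the left one by \eqref{eq:mono}. So we may assume that $x=\C^{1/2}z$ with finitely supported $z$. By \eqref{eq:h} we have $\mathcal B_u^2(\alpha,x)=\sum_jh_j^2z_j^2$.

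Let $M:=\{j:h_j=q_j\}$. For each $j\notin M$ with $z_j\ne0$ choose $i=\iota(j)$ such that $h_j=q_id_{ij}$. As $h$ is $u$-moderate, $q_id_{ij}=h_j\ge h_id_{ij}$. Hence $h_i\le q_i$, that is, $\iota(j)\in M$. Let $I\subset M$ be the set of values of $\iota$. For $i\in I$ put
\[
\rho_i:=\Big(\sum_{\iota(j)=i}d_{ij}^2z_j^2\Big)^{1/2},\qquad a_i:=\frac1{\rho_i}\sum_{\iota(j)=i}d_{ij}^2z_j\,e_j .
\]
The supports of the $a_i$ are disjoint and lie outside $M$, and \eqref{eq:ai} holds with equality. Furthermore,
\[
\scalar z{a_i}=\rho_i\qquad\text{and}\qquad\sum_{i\in I}q_i^2\rho_i^2=\sum_{j\notin M}h_j^2z_j^2 .
\]
For the rotations from Lemma~\ref{lem:rot} we have $(\U_\pm z)_i=z_i$ if $i\in M\setminus I$, and
\[
(\U_\pm z)_i=z_i\cos\theta_i\pm\rho_i\frac{\sin\theta_i}{\norm{a_i}},\quad i\in I .
\]
Both $\cos\theta_i$ and $\sin\theta_i/\norm{a_i}$ are at least $\varepsilon/2$. When we average the squares over the two signs, the mixed terms cancel. Thus
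\[
\frac12\sum_\pm\sum_{i\in M}q_i^2(\U_\pm z)_i^2\ge\frac{\varepsilon^2}4\Big(\sum_{i\in M}q_i^2z_i^2+\sum_{i\in I}q_i^2\rho_i^2\Big)=\frac{\varepsilon^2}4\,\mathcal B_u^2(\alpha,x).
\]
By \eqref{eq:rotbias}, one of the operators $\T_\pm$ has the required bias.
\end{proof}

\subsection{Source sets and saturation}
For an index function $\varphi$ let
\[
\af:=\{\varphi(\C)v:\norm v\le1\},\qquad\varphi^{(u)}_i:=\Lambda_u(c_i)\max_{j\le i}\frac{\varphi(c_j)}{\Lambda_u(c_j)} .
\]
Interchanging two suprema we see that
\begin{equation}\label{eq:Bphi}
\sup_{x\in\af}\mathcal B_u(\alpha,x)=\sup_jF_j(\alpha)\varphi(c_j)=\sup_i\sa(\lambda_i)\varphi_i^{(u)} .
\end{equation}
So the worst linked operator behaves like the commuting one, with $\varphi(c_i)$ replaced by $\varphi_i^{(u)}$. On the other hand, no linked operator does better on $\af$, in order, than the commuting one.

\begin{cor}\label{cor:source}
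For every $\T\in\LL_u$, every index function $\varphi$ and every $\alpha>0$,
\[
\kappa^{-2}\sup_i\sa(\lambda_i)\varphi(c_i)\le\sup_{x\in\af}b_{\T,x}(\alpha)\le4\kappa^{4+2u}\sup_i\sa(\lambda_i)\varphi_i^{(u)} .
\]
\end{cor}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper} together with \eqref{eq:Bphi}. For the lower one take $x=\varphi(c_i)e_i$. By \eqref{eq:R} and $\alpha\I+\HH\le\kappa^2(\alpha\I+\G)$ we have $\scalar{\op R_\alpha e_i}{e_i}=\scalar{\sa(\HH)e_i}{e_i}\ge\kappa^{-2}\sa(\lambda_i)$.
\end{proof}

\begin{Def}[admissible smoothness]\label{def:adm}
The index function $\varphi$ is \emph{$u$-admissible} if there is $D\ge1$ such that for all $j\in\mathbb N$
\begin{align}
\frac{\varphi(c_j)}{\Theta^2(c_j)}&\le D\,\frac{\varphi(t)}{\Theta^2(t)},&&0<t\le c_j,\label{eq:S1}\\
\frac{\varphi(c_j)}{\Lambda_u(c_j)}&\le D\,\frac{\varphi(c_i)}{\Lambda_u(c_i)},&&i\ge j.\label{eq:S2}
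\end{align}
\end{Def}

Since $\Theta^2=\psi\Lambda_1$, the function $\varphi$ is $1$-admissible whenever $\varphi(t)/(t\psi(t))$ is non-increasing. This covers the low-order and the regular case of \cite{M19}. In the high-order case of \cite[Thm.~3]{M19} the function $\varphi$ is $u$-admissible with $D=1$.

\begin{prop}\label{prop:sat}
If $\varphi$ is $u$-admissible, then
\[
b_{\T,x}(\alpha)\le4\kappa^{4+2u}D^2\,\varphi\big(f_0^2(\alpha)\big),\qquad\T\in\LL_u,\ x\in\af,\ \alpha>0 .
\]
Otherwise there are $\T\in\LL_u$ and $x\in\af$ with $\sup_{\alpha>0}b_{\T,x}(\alpha)/\varphi(f_0^2(\alpha))=\infty$.
\end{prop}

\begin{proof}
Let $\varphi$ be $u$-admissible, and let $t:=f_0^2(\alpha)$. By \eqref{eq:S2} we have $\varphi_i^{(u)}\le D\varphi(c_i)$. If $c_i\le t$, then $\sa(\lambda_i)\varphi(c_i)\le\varphi(t)$. If $c_i>t$, then $\sa(\lambda_i)\varphi(c_i)\le\alpha\varphi(c_i)/\lambda_i\le D\varphi(t)$ by \eqref{eq:S1}. Corollary~\ref{cor:source} gives the first assertion.

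For the second one, by the uniform boundedness principle it is enough to find $\T\in\LL_u$ for which
\[
Q(\alpha):=\norm{\op R_\alpha\varphi(\C)}/\varphi\big(f_0^2(\alpha)\big)
\]
is unbounded. If \eqref{eq:S1} fails for every $D$, then any $\T$ will do. Indeed, for $t\le c_j$ Corollary~\ref{cor:source} shows that
\[
Q\big(\Theta^2(t)\big)\ge\frac1{2\kappa^2}\,\frac{\varphi(c_j)}{\Theta^2(c_j)}\,\frac{\Theta^2(t)}{\varphi(t)} .
\]

Suppose that \eqref{eq:S2} fails for every $D$. With $\omega_j:=\varphi(c_j)/\Lambda_u(c_j)$ this means that $\sup_{j<i}\omega_j/\omega_i=\infty$. The supremum remains infinite if we require $j>l$, for any $l$. Otherwise $(\omega_i)$ would be bounded away from zero, and then the quotients with $j\le l$ would be bounded as well. So there are indices $j_1<i_1<j_2<i_2<\cdots$ with $\omega_{j_n}\ge n\,\omega_{i_n}$.

We apply Lemma~\ref{lem:rot} with $I=\{i_1,i_2,\dots\}$ and $a_{i_n}=d_{i_nj_n}e_{j_n}$, and let $\T:=\T_+$. For $(j,i)=(j_n,i_n)$, $\alpha=\lambda_i$ and $x=\varphi(c_j)e_j$, the $i$-th term in \eqref{eq:rotbias} gives
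\[
b_{\T,x}(\alpha)\ge\frac1{2\kappa^4}\cdot\frac{\sqrt{c_i}}2\cdot\frac{\varepsilon d_{ij}}2\cdot\frac{\varphi(c_j)}{\sqrt{c_j}}=\frac{\varepsilon}{8\kappa^4}\,\frac{\omega_j}{\omega_i}\,\varphi(c_i).
\]
Hence $Q(\lambda_{i_n})\ge\varepsilon n/(8\kappa^4)$.
\end{proof}

\begin{rem}
According to \cite[Rem.~5]{M19}, lifting is unavoidable for smoothness between $\Theta$ and $\Theta^2$. Proposition~\ref{prop:sat} shows that the dividing line is $\Lambda_1(t)=t\psi(t)$, which lies strictly between these two functions. It does not depend on $\kappa$, so link constants arbitrarily close to one do not help.
\end{rem}

\section{Determining the posterior spread}\label{sec:spread}

The order of the spread is the same for all linked operators. Let
\[
N(\alpha):=\sum_{j=1}^\infty\frac{c_j}{\alpha+\lambda_j},\quad\alpha>0 .
\]
This function is continuous, and it decreases from $\sum_j\psi^{-2}(c_j)=\infty$ to zero. The following is a two-sided version of \cite[Prop.~6]{M19}, without the concavity assumption.

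\begin{prop}\label{prop:spread}
For every $\T\in\LL_1$ we have
\[
\tr{C^\delta_\alpha}\sim_{\kappa^2}\delta^2N(\alpha)\qquad\text{and}\qquad\tr{(\alpha\I+\HH)^{-1}f_0^2(\HH)}\sim_{\kappa^4}N(\alpha).
\]
\end{prop}

\begin{proof}
The first trace equals $\delta^2\sum_jc_j\scalar{(\alpha\I+\HH)^{-1}e_j}{e_j}$, and we have $(\alpha\I+\HH)^{-1}\sim_{\kappa^2}(\alpha\I+\G)^{-1}$. The second one equals $\sum_jf_0^2(\mu_j)/(\alpha+\mu_j)$. Here $\mu_j\sim_{\kappa^2}\lambda_j$, and $f_0^2(\mu_j)\sim_{\kappa^2}c_j$ because $f_0$ is $1$-moderate.
\end{proof}

\section{Determining the squared posterior contraction}\label{sec:spc}

We can now state the main result.

\begin{thm}[exact order of the $\spc$]\label{thm:main}
Let $\C$ be any injective covariance operator of trace class, let $\psi$ be any index function, and let $u\ge1$, $\kappa>1$. In (1) and (2) the constants depend only on $u$ and $\kappa$.
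\begin{enumerate}
\item For all $x\in X$ and $\alpha,\delta>0$,
\[
\sup_{\T\in\LL_u}\spc_{\T,x}(\alpha,\delta)\asymp\sum_{j=1}^\infty\max_{i\ge j}\Big(\frac{\alpha}{\alpha+\lambda_i}\,\frac{\Lambda_u(c_i)}{\Lambda_u(c_j)}\Big)^2x_j^2+\delta^2\sum_{j=1}^\infty\frac{c_j}{\alpha+\lambda_j}.
\]
\item The worst case does not improve if $\alpha$ is chosen with knowledge of $\T$ and $x$. For every non-empty bounded set $\mathcal F\subset X$ and every $\delta>0$,
\begin{align*}
\sup_{\T\in\LL_u,\,x\in\mathcal F}\ \inf_{\alpha>0}\spc_{\T,x}(\alpha,\delta)&\asymp\inf_{\alpha>0}\ \sup_{\T\in\LL_u,\,x\in\mathcal F}\spc_{\T,x}(\alpha,\delta)\\
&\asymp\inf_{\alpha>0}\Big(\sup_{x\in\mathcal F}\mathcal B_u^2(\alpha,x)+\delta^2N(\alpha)\Big).
\end{align*}
\item If $\varphi$ is $u$-admissible, then \eqref{eq:mathe} holds for all $\T\in\LL_u$ and $x\in\af$, with $A=A(u,\kappa,D)$. If $\varphi$ is not $u$-admissible, then there are $\T\in\LL_u$ and $x\in\af$ for which \eqref{eq:mathe} holds with no constant $A$.
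\end{enumerate}
\end{thm}

\begin{proof}
Assertion (1) follows from \eqref{eq:decomp} and Propositions~\ref{prop:upper}, \ref{prop:lower} and~\ref{prop:spread}. Assertion (3) follows from \eqref{eq:decomp} and Propositions~\ref{prop:sat} and~\ref{prop:spread}; for its second part we let $\delta\to0$ in \eqref{eq:mathe} at fixed $\alpha$.

For (2) we first observe that for all $\T\in\LL_1$, $x\in X$ and $\alpha_0>0$
\begin{equation}\label{eq:balance}
\inf_{\alpha>0}\spc_{\T,x}(\alpha,\delta)\gtrsim\min\big\{b^2_{\T,x}(\alpha_0),\ \delta^2N(\alpha_0)\big\}.
\end{equation}
For $\alpha\ge\alpha_0$ this comes from \eqref{eq:mono}, and for $\alpha\le\alpha_0$ from the monotonicity of $N$.

The first quantity in (2) is at most the second, and by (1) the second is of the order of the third. It remains to bound the first from below. If $\mathcal F=\{0\}$, then all three vanish. Otherwise $\mathcal B(\alpha):=\sup_{x\in\mathcal F}\mathcal B_u(\alpha,x)$ is positive, bounded and non-decreasing. It is continuous, since $\mathcal B(\alpha)/\alpha$ is non-increasing. So there is $\alpha_0$ with $\mathcal B^2(\alpha_0)=\delta^2N(\alpha_0)=:\rho$, and the third quantity is at most $2\rho$. Proposition~\ref{prop:lower} provides $\T\in\LL_u$ and $x\in\mathcal F$ with $b^2_{\T,x}(\alpha_0)\gtrsim\rho$, and \eqref{eq:balance} completes the proof.
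\end{proof}

\begin{rem}
Lower bounds for the $\spc$ are also lower bounds for contraction in probability. The element $\tilde x-x$ is Gaussian, so $\mathbb E\norm{\tilde x-x}^4\le3\,\spc^2$. By the Paley--Zygmund inequality, the expected posterior mass of $\{\norm{\tilde x-x}^2\ge\spc/2\}$ is at least $1/12$.
\end{rem}

\subsection{Power type decay}
We specialize to the setting of \cite{KVZ11} and \cite[Ex.~1]{M19}. From here on, constants may depend on all fixed parameters, but not on $k\ge1$ or $0<\delta\le1/2$.

\begin{ass}[power type decay]\label{ass:power}
There are $a,p>0$ such that $c_j\asymp j^{-(1+2a)}$ and $\psi(t)=t^{p/(1+2a)}$.
\end{ass}

Let $\mathcal S^\beta$ be the Sobolev type ellipsoid $\af$ for $\varphi(t)=t^{\beta/(1+2a)}$, and put
\[
\gamma:=1+2a+2p,\qquad\beta_u:=\frac{1+2a+u\gamma}2,\qquad r_\beta(\delta):=\delta^{\frac{4\beta}{1+2\beta+2p}} .
\]
Then $\lambda_j\asymp j^{-\gamma}$, $\Lambda_u(c_j)\asymp j^{-\beta_u}$ and $\beta_1=1+2a+p$. In the commuting case $r_\beta$ is the minimax rate on $\mathcal S^\beta$, and the posterior attains it for $\beta\le\gamma$, see \cite{KVZ11}.

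For $y\in X$ and real $k\ge1$ let
\[
E_m(k,y):=\sum_j\min\{1,j/k\}^{2m}y_j^2,\qquad E_\infty(k,y):=\sum_{j\ge k}y_j^2 .
\]
By Proposition~\ref{prop:reduce}(1), and by splitting the sum for $N$ at $k$, we have
\begin{equation}\label{eq:power}
b^2_{\T,x}(k^{-\gamma})\asymp E_\gamma(k,\J x),\qquad N(k^{-\gamma})\asymp k^{1+2p}.
\end{equation}
The value $k_\beta:=\delta^{-2/(1+2\beta+2p)}$ satisfies $k_\beta^{-2\beta}=\delta^2k_\beta^{1+2p}=r_\beta(\delta)$. We need a standard fact on tail sums.

\begin{lem}\label{lem:tail}
Let $0<s<m<\infty$. Then $E_m(k,y)\lesssim k^{-2s}$ if and only if $E_\infty(k,y)\lesssim k^{-2s}$. The same is true with $\asymp$ in place of $\lesssim$.
\end{lem}

\begin{proof}
We have $E_\infty\le E_m$. Suppose that $E_\infty(k,y)\lesssim k^{-2s}$. Summing over the dyadic blocks of indices $j<k/L$ gives
\[
E_m(k,y)\le E_\infty(k/L,y)+A\,L^{-2(m-s)}k^{-2s},\quad1\le L\le k,
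\]
with $A$ independent of $k$ and $L$. For $L=1$ this is the upper bound for $E_m$. If also $E_m(k,y)\gtrsim k^{-2s}$, then a large fixed $L$ gives the lower bound for $E_\infty$.
\end{proof}

\begin{cor}\label{cor:power}
Let Assumption~\ref{ass:power} hold, and let $u\ge1$.
\begin{enumerate}
\item For $\beta>0$ and $\beta^*:=\min\{\beta,\beta_u,\gamma\}$ we have
\[
\sup_{\T\in\LL_u,\,x\in\mathcal S^\beta}\ \inf_{\alpha>0}\spc_{\T,x}(\alpha,\delta)\asymp r_{\beta^*}(\delta).
\]
The upper bound is attained, uniformly in $\T$ and $x$, by $\alpha=k_{\beta^*}^{-\gamma}$.
\item There is one operator $\T\in\LL_u$ such that, for $x=e_1$ and all $\delta$,
\[
\inf_{\alpha>0}\spc_{\T,x}(\alpha,\delta)\gtrsim r_{\beta_u}(\delta)\log^{-2}(1/\delta).
\]
\item Let $0<\beta<\min\{\beta_u,\gamma\}$. For every $\T\in\LL_u$ and every $x\in X$,
\[
\inf_{\alpha>0}\spc_{\T,x}(\alpha,\delta)\lesssim r_\beta(\delta)\quad\Longleftrightarrow\quad\sum_{j\ge k}x_j^2\lesssim k^{-2\beta}.
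\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Here $\varphi_i^{(u)}\asymp i^{-\min\{\beta,\beta_u\}}$, so at $\alpha=k^{-\gamma}$ the quantity \eqref{eq:Bphi} is of order $k^{-\beta^*}$. Now use Theorem~\ref{thm:main} and \eqref{eq:power}; the two terms are monotone in $\alpha$ and balanced at $k=k_{\beta^*}$.

(2) We use Lemma~\ref{lem:rot} with $I=\{1\}$ and $a_1=\eta\sum_{j\ge2}d_{1j}\,j^{-1/2}(\log j)^{-1}e_j$. For small $\eta>0$ this satisfies \eqref{eq:ai}. For $\T=\T_+$ the bound \eqref{eq:rotbias} gives
\[
b^2_{\T,e_1}(k^{-\gamma})\gtrsim\sum_{j>k}\frac{j^{-2\beta_u}}{j\log^2j}\gtrsim\frac{k^{-2\beta_u}}{\log^2(2k)} .
\]
Apply \eqref{eq:balance} with $\alpha_0=k_{\beta_u}^{-\gamma}$.

(3) The bound on the left is equivalent to $b_{\T,x}(k^{-\gamma})\lesssim k^{-\beta}$. Indeed, the latter suffices, by the choice $k=k_\beta$. Conversely, if $\spc_{\T,x}(\alpha,\delta)\lesssim r_\beta(\delta)$, then $N(\alpha)\lesssim k_\beta^{1+2p}$. Hence $\alpha\gtrsim k_\beta^{-\gamma}$, and \eqref{eq:mono} gives $b_{\T,x}(k_\beta^{-\gamma})\lesssim b_{\T,x}(\alpha)\lesssim k_\beta^{-\beta}$.

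By \eqref{eq:power} and two applications of Lemma~\ref{lem:tail}, this bias bound is equivalent to $E_{\beta_u}(k,\J x)\lesssim k^{-2\beta}$. For $\alpha=k^{-\gamma}$ the function
\[
h(\lambda):=\min\{f_0(\lambda),\,f_0(\alpha)(\alpha/\lambda)^{u/2}\}
\]
is $u$-moderate, and $(h/f_0)(\lambda_j)\asymp\min\{1,j/k\}^{\beta_u}$. Proposition~\ref{prop:reduce}(2) therefore shows that $E_{\beta_u}(k,\J x)\asymp E_{\beta_u}(k,x)$. One more application of Lemma~\ref{lem:tail} ends the proof.
\end{proof}

Thus the plain link condition guarantees the minimax rate exactly for $\beta\le1+2a+p$. A link of order $u$ guarantees it in the whole commuting range $\beta\le\gamma$ if and only if
\[
u\ge2-\frac{1+2a}{1+2a+2p}.
\]
Part (3) is an analog, for non-commuting operators, of converse results for spectral regularization such as those in \cite{HW17}.

\begin{rem}
If $\beta_u<\gamma$, then the logarithm in (2) cannot be replaced by a constant. Proposition~\ref{prop:reduce}(2) with $h(\lambda)=\lambda^{-u/2}$ shows that $\sum_jj^{2\beta_u}(\J e_1)_j^2<\infty$. By dominated convergence $E_\gamma(k,\J e_1)=o(k^{-2\beta_u})$. Taking for $k$ a small multiple of $k_{\beta_u}$, we see that every fixed $\T\in\LL_u$ gives the rate $o(r_{\beta_u}(\delta))$ at $e_1$.
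\end{rem}

\subsection{Two examples}
Early saturation is not confined to the operators from Lemma~\ref{lem:rot}. It occurs when $\op K$ and $\C$ commute and only the noise variance varies.

\begin{xmpl}[heteroscedastic deconvolution]\label{ex:hetero}
Let $X=Y=L_2(\mathbb R/2\pi\mathbb Z)$, with the trigonometric basis $(e_j)$ ordered by frequency. Let
\[
\C=(\I-\Delta)^{-(1+2a)/2},\qquad\op K=(\I-\Delta)^{-p/2},
\]
and let $\op\Sigma$ be multiplication by a function $\sigma^2$, where $\kappa^{-1}\le\sigma\le\kappa$. Then Assumption~\ref{ass:power} holds, $\op K=\psi(\C)$ and $\T\in\LL_1$. Suppose that
\[
E_\infty(k,\sigma^2)\asymp k^{-2s}\quad\text{for some }0<s<p .
\]
For small $\eta>0$, the function $\sigma^2(t)=1+\eta\sum_{n\ge0}2^{-ns}\cos(2^nt)$ has this property. If $p>1/2$, then so does the step function $\sigma^2=1+\eta\chi_{(0,\pi)}$, with $s=1/2$. We claim that for the constant function $x\equiv1$
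\begin{equation}\label{eq:hetero}
\inf_{\alpha>0}\spc_{\T,x}(\alpha,\delta)\asymp r_{1+2a+p+s}(\delta).
\end{equation}
This is slower, by a power of $\delta$, than the rate $r_{1+2a+2p}$ for constant $\sigma$. As $s\to0$ the exponent tends to the worst case from Corollary~\ref{cor:power}(1).
\end{xmpl}

\begin{proof}[Proof of \eqref{eq:hetero}]
We have $\op B=\op\Sigma^{-1/2}\G^{1/2}$ and $\C x=\G x=x$. Hence $x=\C^{1/2}z$ with $z=x=\op B^*\sigma$. Since $\op B^*$ is injective, the vectors $g_i:=\mu_i^{-1/2}\op Bv_i$ form an orthonormal eigenbasis of $\op B\op B^*$. Define $y\in X$ by $y_i:=\scalar\sigma{g_i}$. Then
\[
(\J x)_i^2=c_i\mu_iy_i^2\asymp i^{-2\beta_1}y_i^2 .
\]
From $\op B\op B^*=\op\Sigma^{-1/2}\G\op\Sigma^{-1/2}$ and $\alpha\op\Sigma+\G\sim_{\kappa^2}\alpha\I+\G$ we obtain
\begin{align*}
\sum_i\sa(\mu_i)y_i^2&=\alpha\scalar{(\alpha\I+\op B\op B^*)^{-1}\sigma}\sigma\\
&=\alpha\scalar{(\alpha\op\Sigma+\G)^{-1}\sigma^2}{\sigma^2}\sim_{\kappa^2}\scalar{\sa(\G)\sigma^2}{\sigma^2}.
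\end{align*}
At $\alpha=k^{-\gamma}$ this says that $E_{\gamma/2}(k,y)\asymp E_{\gamma/2}(k,\sigma^2)$. As $s<\gamma/2$, Lemma~\ref{lem:tail} gives $E_\infty(k,y)\asymp k^{-2s}$. It follows that $E_\infty(k,\J x)\asymp k^{-2(\beta_1+s)}$; for the lower bound we sum over $k\le i<Lk$ with a large fixed $L$. Since $\beta_1+s<\gamma$, Lemma~\ref{lem:tail} and \eqref{eq:power} yield $b_{\T,x}(k^{-\gamma})\asymp k^{-(\beta_1+s)}$. The choice $k=k_{\beta_1+s}$ gives the upper bound in \eqref{eq:hetero}, and \eqref{eq:balance} gives the lower one.
\end{proof}

\begin{xmpl}[exponentially ill-posed operators]
Let $c_j\asymp j^{-(1+2a)}$ and $\psi(t)=\exp(-t^{-2/(1+2a)})$, a link of the type which arises for the backwards heat equation. Let $\varphi(t)=t^{\beta/(1+2a)}$ with any $\beta>0$. The quotients $\varphi/\Lambda_1$ and $\varphi/\Theta^2$ are positive, continuous, and decreasing near zero, so $\varphi$ is $1$-admissible. As $\alpha\to0$ we have $\varphi^2(f_0^2(\alpha))\asymp\log^{-\beta}(1/\alpha)$, and always $N(\alpha)\le\tr\C/\alpha$. With $\alpha=\delta$, Theorem~\ref{thm:main}(3) and Proposition~\ref{prop:spread} give
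\[
\sup_{\T\in\LL_1,\,x\in\af}\spc_{\T,x}(\delta,\delta)\lesssim\log^{-\beta}(1/\delta).
\]
This is the rate of the commuting case \cite{KVZ13}, for all $\beta>0$. In \cite[Ex.~2]{M19} operator concavity restricted it to $\beta\le1$.
\end{xmpl}

\section{Conclusion}\label{sec:conclusion}

Under a link condition the posterior spread is of the same order as for commuting operators. The worst bias is obtained by replacing the factors $\sa(\lambda_j)$ with the factors $F_j(\alpha)$ from \eqref{eq:F}. Neither statement needs regularity of the link function, of the spectrum of the prior, or of the data generating element.

Of the hypotheses in \cite[Thm.~3]{M19}, only the link and the two growth restrictions of Definition~\ref{def:adm} remain, and both restrictions are necessary. The limit $\Lambda_u$, which appears as a sufficient condition in \cite[Prop.~5]{M19}, is therefore exact. For $u=1$ this shows that the restriction in \cite{N84}, and the early saturation of the rates in \cite{ALS13}, cannot be overcome in our model on the basis of the link condition alone. We do not claim that our examples satisfy the additional mapping assumptions of \cite{ALS13}.

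We did not optimize the constants, and where the results of \cite{M19} apply they give smaller ones. Also, $\alpha$ was deterministic throughout; data-driven choices of the scaling are not covered.

\end{document}
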